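\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\DeclareMathOperator{\ord}{ord}
\newcommand{\To}{\Rightarrow}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\bar b}

\begin{document}
\title[Irreducible multidimensionally consistent 3D maps]
{On the classification of irreducible multidimensionally consistent 3D maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multidimensionally consistent systems of maps
$T_kx_{ij}=f_{ij;k}(x_{ij},x_{ik},x_{jk})$ given by formal or convergent series tangent to the identity. Petrera and Suris showed that such a system is equivalent to the symmetric discrete Darboux system
$$
T_kx_{ij}=\frac{x_{ij}+x_{ik}x_{jk}}{\sqrt{1-x_{ik}^2}\sqrt{1-x_{jk}^2}}
$$
if twelve of its quadratic coefficients are nonzero. We remove all assumptions on the coefficients: on a lattice of any dimension $N\ge4$, every consistent system of this form is either block triangular or equivalent to the Darboux system. For $N=4$, the Darboux system is already forced if two of the four maps are not triangular. We also determine all sets of fields which can form a diagonal block.
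\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the uniqueness of the symmetric discrete Darboux system among integrable three-dimensional (3D) maps.

Integrability is understood here as \emph{multidimensional consistency} \cite{DDG}. This property has served to classify quad-equations \cite{ABS}, equations of octahedron type \cite{ABS2} and symmetric equations on a cube \cite{TW}. For fields attached to two-dimensional faces it is a form of the functional tetrahedron equation, see \cite{KKS}. A basic solution is the symmetric Darboux system, which comes from the geometry of circular nets \cite{KSch}.

The closest earlier work is that of Petrera and Suris \cite{PS}, who posed the classification problem for maps tangent to the identity. The equations for the quadratic terms of such maps have many branches, and Ref.~\cite{PS} treats two of them. One leads to the Darboux system, the other to commuting functions of one variable. The mixed branches are left open there, as are the maps whose quadratic terms vanish.

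We make no assumption on the terms of any degree, and we allow partial derivatives of the maps to vanish identically. Our main result is that a consistent system is equivalent to the Darboux system unless a proper subset of the fields evolves independently of the others. More precisely, we split the fields into blocks of mutually dependent ones. In dimension four we find all systems in which two opposite faces belong to one block (Theorem \ref{th1}). In any dimension we show that a block is a complete graph or a complete bipartite graph (Theorem \ref{th2}).

The proof starts from the relations between the Jacobi matrices of the maps. For tetrahedron maps, such relations were studied in \cite{H} in the linear case and in \cite{IKKP} in general. The theorem of \cite{PS} is used at the last step.

\section{Consistent systems and their blocks}

Let $N\ge4$. A \emph{system} on $\mathbb Z^N$ consists of maps $\Phi_{ijk}$, one for each triple of indices, with the components
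\begin{equation}\label{sys}
T_kx_{ij}=x_{ij}+\sum_{m\ge2}A^{(m)}_{ij;k}(x_{ij},x_{ik},x_{jk}).
\end{equation}
Here $x_{ij}=x_{ji}$, $T_k$ is the shift in the $k$-th direction, and $A^{(m)}_{ij;k}$ is a homogeneous complex polynomial of degree $m$. The system is \emph{consistent} if
\begin{equation}\label{cons}
T_\ell(T_kx_{ij})=T_k(T_\ell x_{ij})
\end{equation}
for all distinct $i,j,k,\ell$. Two systems are \emph{equivalent} if they are related by substitutions $x_{ij}\mapsto\varphi_{ij}(x_{ij})$ with $\varphi_{ij}(0)=0\ne\varphi_{ij}'(0)$. The \emph{Darboux system} is the consistent system
\begin{equation}\label{darb}
T_kx_{ij}=\frac{x_{ij}+x_{ik}x_{jk}}{\sqrt{1-x_{ik}^2}\sqrt{1-x_{jk}^2}}.
\end{equation}

\begin{theoremA}[{\cite[Lemmas 2, 3 and Theorem 1]{PS}}]
Let $N=4$. If in a consistent system each of the twelve series $T_kx_{ij}$ contains the monomial $x_{ik}x_{jk}$, then the system is formally equivalent to \eqref{darb}.
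\end{theoremA}

We call the variables $x_{ij}$ \emph{faces}. Two faces are \emph{adjacent} if they share one index, and \emph{opposite} if they share none. A \emph{triangle} is a set $\{x_{ij},x_{ik},x_{jk}\}$, and a \emph{star} is a set $\{x_{ij},x_{ik},x_{i\ell}\}$.

Draw an \emph{arrow} $x_{ij}\to x_{ik}$ if $T_kx_{ij}$ depends on $x_{ik}$. The strongly connected components of this directed graph are the \emph{blocks}. A system with a single block is \emph{irreducible}; any other system is block triangular. Likewise, a map $\Phi_{ijk}$ is called \emph{triangular} if the arrows between its three faces do not form a strongly connected graph.

Two families of reducible systems on $\mathbb Z^4$ should be kept in mind. In the first, $\Phi_{123}$ is arbitrary and the other three maps are the identity. In the second, the fields $y=x_{12}$ and $z=x_{34}$ are not changed by the shifts, while the matrix $X=\left(\begin{smallmatrix}x_{13}&x_{14}\\x_{23}&x_{24}\end{smallmatrix}\right)$ evolves by
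\begin{equation}\label{aff}
\begin{aligned}
\begin{pmatrix}T_2x_{13}&T_2x_{14}\\T_1x_{23}&T_1x_{24}\end{pmatrix}&=L(y)X+U(y),\\
\begin{pmatrix}T_4x_{13}&T_3x_{14}\\T_4x_{23}&T_3x_{24}\end{pmatrix}&=XR(z)+V(z).
\end{aligned}
\end{equation}
Here $L(0)=R(0)=I$, $U=O(y^2)$ and $V=O(z^2)$. Consistency means that these two affine maps commute, that is, $(L-I)V=U(R-I)$.

\section{Consequences of the 4D consistency}

From now on all systems are consistent. Up to Lemma \ref{short} we take $N=4$.

For a series $f$, let $\ord f$ be its order at the origin and $\bar f$ its homogeneous part of lowest degree. A \emph{unit} is a series of order zero. For adjacent faces $u,v$, let $w$ be the \emph{third face} of their triangle, and let $F_{uv}(u,v,w)$ be the shifted value of $u$ given by the map of this triangle. Put
$$
a_{uv}=\pa_uF_{uv},\quad b_{uv}=\pa_vF_{uv},\quad \beta_{uv}=b_{uv}/a_{uv},\quad d_{uv}=\ord b_{uv}\in[1,\infty].
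$$
Let $\chi_{uv}$ be the coefficient of $uv$ in $F_{uv}$, and let $g_{uv}(u)=F_{uv}(u,0,0)$. A superscript $0$ means the restriction to $w=0$. Finally, define $B_{uv}(u,v,w)$ and $K_{uv}$ by
$$
b_{uv}=B_{uv}(F_{uv},v,w),\qquad K_{uv}=\pa_wB_{uv}.
$$
The series $b_{uv},\beta_{uv},B_{uv}$ have the same lowest part $\bb_{uv}$. An arrow is called \emph{thick}, written $u\To v$, if $K_{uv}\neq0$, and \emph{thin} otherwise. A path is thick if all its arrows are thick.

The equality of the mixed derivatives of $F_{uv}$ reads
\begin{equation}\label{flat}
K_{uv}-K_{uw}=B_{uv}\,\pa_uB_{uw}-B_{uw}\,\pa_uB_{uv}.
\end{equation}
The right-hand side has order at least $d_{uv}+d_{uw}-1$. Therefore
\begin{align}
\pa_w\bb_{uv}\ne0\quad&\text{implies}\quad \bar K_{uv}=\bar K_{uw}=\pa_w\bb_{uv},\quad d_{uw}\le d_{uv};\label{F1}\\
K_{uv}=0\quad&\text{implies}\quad \ord K_{uw}\ge d_{uw},\quad \pa_v\bb_{uw}=\pa_w\bb_{uv}=0.\label{F2}
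\end{align}

For an arbitrary ordering $i,j,k,\ell$ of the indices we write
$$
(e,p,q,r,s,t)=(x_{ij},x_{ik},x_{jk},x_{j\ell},x_{i\ell},x_{k\ell}).
$$
The triangles are $epq$, $ers$, $tps$, $tqr$. The stars are $eps$, $eqr$, $tpq$, $trs$. The opposite pairs are $et$, $pr$, $qs$.

\begin{lemma}\label{jac}
We have
\begin{gather}
(1-\beta_{ps}\beta_{sp})\,\frac{a_{ps}}{a_{es}}\,T_\ell\beta_{ep}=\beta_{ep}+\beta_{es}\beta_{sp},\label{D}\\
B_{ep}C_{pt}+B_{eq}C_{qt}=B_{es}C_{st}+B_{er}C_{rt},\label{P}
\end{gather}
where $C_{ut}$ arises from $B_{ut}(u,t,w)$ on replacing $w$ by a series $w+O(2)$ in $u,t,w$.
\end{lemma}

\begin{proof}
The derivatives of \eqref{cons} with respect to $e$, $p$ and $t$ are
\begin{gather}
T_\ell(a_{ep})a_{es}=T_k(a_{es})a_{ep},\notag\\
T_\ell(b_{ep})a_{ps}=T_k(a_{es})b_{ep}+T_k(b_{es})b_{sp},\label{dp}\\
T_\ell(b_{ep})b_{pt}+T_\ell(b_{eq})b_{qt}=T_k(b_{es})b_{st}+T_k(b_{er})b_{rt}.\notag
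\end{gather}
Put $c_p=a_{ps}T_\ell(\beta_{ep})/a_{es}$ and $c_s=a_{sp}T_k(\beta_{es})/a_{ep}$. The first two equations give $c_p=\beta_{ep}+c_s\beta_{sp}$. By symmetry, $c_s=\beta_{es}+c_p\beta_{ps}$. Eliminating $c_s$ gives \eqref{D}.

In the third equation, take $T_kT_\ell e$, $T_\ell p$, $T_\ell q$, $T_kr$, $T_ks$, $t$ as coordinates and rename them $e,p,q,r,s,t$. The result is \eqref{P}. For instance, $b_{pt}=B_{pt}(T_\ell p,t,s)$, and $s$ is a series in $T_\ell p,\,t,\,T_ks$.
\end{proof}

We refer to \eqref{D} as the equation for $e\to p$. Up to the factors $a$, it is the general discrete Darboux equation \cite{DDG}. Since a shift does not change the lowest part of a series, it implies \emph{transitivity in stars}:
\begin{equation}\label{T}
e\to s\to p\quad\text{implies}\quad e\to p\ \text{ and }\ d_{ep}<d_{es}+d_{sp}.
\end{equation}

The \emph{degree} of a path is the sum of the numbers $d_{uv}$ over its arrows. A \emph{crossing} is a path $e\to u\to t$ between opposite faces. Let $D(e)\le\infty$ be the least degree of a crossing from $e$. Crossings of this degree are \emph{minimal}. The lowest part of \eqref{P} is
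\begin{equation}\label{Pb}
[\bb_{ep}\bb_{pt}]+[\bb_{eq}\bb_{qt}]=[\bb_{es}\bb_{st}]+[\bb_{er}\bb_{rt}],
\end{equation}
where a term in brackets is present only if its crossing is minimal. In particular, if $D(e)<\infty$, there are at least two minimal crossings from $e$. If $e\to p\to t$ is minimal, then \eqref{T} gives
\begin{equation}\label{rob}
d_{ep}<d_{eq}+d_{qp},\qquad d_{pt}<d_{ps}+d_{st},
\end{equation}
since otherwise the crossing through $q$ or through $s$ would have a smaller degree.

We need one more identity. The series $H=\pa_q\beta_{ep}$ satisfies $a_{ep}H=K_{eq}(F_{eq},q,p)$, so that $\bar H=\bar K_{eq}$. The derivative of \eqref{D} with respect to $q$ is
\begin{equation}\label{H}
T_\ell H=\frac{a_{es}\,H}{a_{ps}\,a_{qr}\,(1-\beta_{ps}\beta_{sp})}.
\end{equation}

\begin{lemma}\label{thick}
{\rm(a)} If $e\To p\To t$, then $e\To r\To t$, and
\begin{align*}
K_{ep}&=\epsilon(e)\pi(p)\phi(q),&\pa_sC_{pt}&=\theta(t)\psi(s)/\pi(p),\\
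K_{er}&=\epsilon(e)\rho(r)\psi(s),&\pa_qC_{rt}&=\theta(t)\phi(q)/\rho(r),
\end{align*}
where $\pi,\rho$ are units. In particular, for the second arrow $u\To t$ of a thick crossing, $\bar K_{ut}$ is free of $u$. If $\epsilon=1$, then $F_{ep}$ and $F_{er}$ are affine in $e$.

{\rm(b)} If $e\To p$ and $\bb_{pt}$ depends on $p$, then $e\To q$.

{\rm(c)} If $e\To q$, then $g_{qt}$ is the identity.
\end{lemma}

\begin{proof}
(a) Applying $\pa_q\pa_s$ to \eqref{P} gives $K_{ep}\,\pa_sC_{pt}=K_{er}\,\pa_qC_{rt}$. Any two variables occur together in at most one of these four factors. So the mixed logarithmic derivatives of each factor vanish, and the factorizations follow.

Next, differentiate \eqref{dp} with respect to $q$ in the coordinates $e'=T_ke$, $p$, $q$, $T_kr$, $s$, $t$. The series $E=F_{es}(e',T_ks,T_kr)$ does not depend on $q$, and we get
$$
K_{ep}(E,T_\ell p,T_\ell q)\,\pa_q(T_\ell q)\,a_{ps}=K_{ep}(e',p,q)\,\pa_{e'}E.
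$$
If $\epsilon=1$, then $\pa_{e'}E$ is free of $e'$. Thus $F_{er}$ is affine in $e$, and by symmetry so is $F_{ep}$.

(b) By \eqref{P}, $\pa_p(K_{ep}C_{pt})+\pa_q(K_{eq}C_{qt})=0$. The first term is nonzero.

(c) Put $r=s=t=0$ in \eqref{H}, and take the terms of lowest degree in $(e,p)$. A nonzero coefficient $n(q)$ of these terms satisfies $n(g)g'=n$, where $g=g_{qt}$. If $g=q+\gamma q^m+\dots$ with $m\ge2$, this gives $(m+\ord n)\gamma=0$.
\end{proof}

In the next lemma we are given a thick arrow $e\To q$, with third face $p$, and a face $h\in\{r,s,t\}$. Let $u,v$ be the two faces among $e,p,q$ adjacent to $h$. We consider either the pair $(b^0_{uh},b^0_{vh})$ or its restriction to $h=0$. We refer to these two versions by $(K_{eq};h)$ and $(K_{eq};h=0)$. Let $\delta$ be the smaller of the two orders, let $\xi_u,\xi_v$ be the parts of degree $\delta$, and let $\lambda_u,\lambda_v$ be the coefficients of $uh^{\delta-1}$ in $\xi_u$ and of $vh^{\delta-1}$ in $\xi_v$.

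\begin{lemma}\label{wt}
Suppose that $\xi_u$ depends on $u$ or $\xi_v$ depends on $v$. Suppose also that one of the following holds: $\delta=1$; or $h$ is opposite to the third face $p$; or $p\to h$ lies on a minimal crossing and $\delta\le d_{ph}$. Then the exponents $n_u,n_v$ of each monomial of $\bar K_{eq}$ satisfy
\begin{equation}\label{W}
(n_u\pm1)\lambda_u+(n_v\pm1)\lambda_v=0,
\end{equation}
with the sign minus for the face $e$ and plus for $p,q$. Moreover:
\begin{itemize}
\item[$(-)$] if $h=t$, then $\lambda_u,\lambda_v\ne0$ and $\lambda_u/\lambda_v$ is a negative rational number;
\item[$(+)$] if $h\ne t$ and $\bar K_{eq}$ is free of $e$, then $\lambda_u,\lambda_v\ne0$ and $\lambda_u/\lambda_v$ is a positive rational number.
\end{itemize}
In the version $h=0$, either conclusion forces $\delta=1$ and $\lambda_u=\chi_{uh}$, $\lambda_v=\chi_{vh}$.
\end{lemma}

\begin{proof}
We first check that $\ord\pa_h(\beta_{ps}\beta_{sp})\ge\delta$. This is clear if $\delta=1$ or $h=r$. If $h=s$, the order is at least $d_{ps}$. If $h=t$, it is at least $\min(d_{pt},d_{ps}+d_{st}-1)$, which equals $d_{pt}$ by \eqref{rob}.

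Now differentiate \eqref{H} with respect to $h$ and put the other two of $r,s,t$ equal to zero. In the second version, put $h=0$ as well. The terms of degree $\ord H+\delta-1$ give
$$
(\xi_u\pa_u\bar H\pm\bar H\pa_u\xi_u)+(\xi_v\pa_v\bar H\pm\bar H\pa_v\xi_v)=0.
$$
The coefficient of $h^{\delta-1}$ is \eqref{W}. The coefficient of $h^{\delta-m}$, $m\ge2$, is the same equation with $(\xi_u,\xi_v)$ replaced by a pair $(cu^m,c'v^m)$. Comparing the degrees in $p$ in case $(-)$, and in $e$ in case $(+)$, we find $c=c'=0$. Hence $(\lambda_u,\lambda_v)\neq(0,0)$, and \eqref{W} gives both claims.
\end{proof}

For $\delta=1$, the conflict between $(-)$ and $(+)$ shows that
\begin{equation}\label{W0}
\text{if }e\To p\To e\text{ and }\bar K_{pe}\text{ is free of }p,\text{ then }\chi_{pt}=0.
\end{equation}

\begin{lemma}\label{mid}
Let $r\To e\To p\To t$. Then $K_{ep}$ is a power of $q$ times a unit, $B_{ep}(e,0,0)=0$, and $K_{eq}|_{p=0}\ne0$.
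\end{lemma}

\begin{proof}
We use Lemma \ref{thick}(a). Since $e\To p$ is also the second arrow of a thick crossing, $\epsilon$ is a unit. Thus $K_{ep}$ is $q^c$ times a unit. Replacing $e$ by $\int de/\epsilon$, we may assume that $\epsilon=1$. Then $b_{ep}(e,0,0)=\chi_{ep}e$, and $\chi_{ep}=0$ by \eqref{W0} for $r\To e\To r$. Hence $B_{ep}(e,0,q)$ is divisible by $q^{c+1}$. By \eqref{flat}, $K_{eq}\equiv K_{ep}$ modulo $(p,q^{c+1})$.
\end{proof}

\begin{lemma}\label{short}
For any $N\ge4$, a shortest path between two different faces either has at most two arrows, or has three arrows, involves five indices and joins opposite faces.
\end{lemma}

\begin{proof}
By \eqref{T}, no three consecutive faces of a shortest path share an index. So the path has the form $[01]\to[12]\to[23]\to\cdots$, where $[mn]=x_{i_mi_n}$. Suppose that it has at least three arrows.

If $i_0\ne i_3$, there is a second crossing from $[01]$ to $[23]$. Its middle face cannot contain $i_3$, or else \eqref{T} would shorten the path. Thus $[01]\to[02]\to[23]$, and $i_0,i_1$ play the same role. Similarly, $i_1\ne i_4$ implies $[12]\to[24]\to[34]$.

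Since $[01]\ne[34]$, one of these two inequalities holds, say the first. If $i_4\in\{i_0,i_1\}$, we may assume that $i_4=i_0$. Then $[01]\to[02]=[24]\to[34]$ is shorter. So $i_0,\dots,i_4$ are distinct. A fourth arrow would end in a face containing $i_3$ or $i_4$. As we may pass through either $[23]$ or $[24]$, the path could again be shortened by \eqref{T}.
\end{proof}

\section{Classification for $N=4$}

\begin{theorem}\label{th1}
For a consistent system \eqref{sys} on $\mathbb Z^4$, exactly one of the following holds.
\begin{enumerate}
\item The system is equivalent to the Darboux system \eqref{darb}.
\item After a permutation of the indices, it is equivalent to a system \eqref{aff} in which no off-diagonal entry of $L$ or $R$ vanishes identically. Its blocks are $\{x_{12}\}$, $\{x_{34}\}$ and $\{x_{13},x_{14},x_{23},x_{24}\}$.
\item Every block is contained in a triangle or in a star.
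\end{enumerate}
If the series \eqref{sys} converge, then so do the substitutions in the first two cases.
\end{theorem}

\begin{corollary}\label{cor}
If two of the four maps of a consistent system on $\mathbb Z^4$ are not triangular, then the system is equivalent to \eqref{darb}.
\end{corollary}

Indeed, the five faces of these two maps lie in one block. The number two is optimal, since one map can be arbitrary.

\begin{proof}[Proof of Theorem \ref{th1}]
The three cases are distinguished by their blocks. Suppose that the third one does not hold. Then some block contains two opposite faces. By Lemma \ref{short}, the number
$$
\Pi=\min\{D(e)+D(t):\ e,t\text{ opposite}\}
$$
is finite. An \emph{equator} is a closed path of the form $e\to p\to t\to r\to e$. Its degree is at least $\Pi$. We call it \emph{minimal} if its degree equals $\Pi$; then its four crossings are minimal. The theorem follows from the next three lemmas.
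\end{proof}

\begin{lemma}\label{A}
If $\Pi<\infty$, there is a minimal equator.
\end{lemma}

\begin{lemma}\label{B}
If there is a minimal equator, there is a thick equator.
\end{lemma}

\begin{lemma}\label{C}
A system with a thick equator belongs to one of the first two cases of Theorem \ref{th1}, with convergent substitutions if the system is convergent.
\end{lemma}

\subsection*{Proof of Lemma \ref{A}}

Suppose that there is no minimal equator, and let $D(e)+D(t)=\Pi$. Let $M(e)$ and $M(t)$ be the sets of middle faces of the minimal crossings from $e$ and from $t$. Each has at least two elements, and no element of $M(e)$ is opposite to an element of $M(t)$. Up to relabelling, either $M(e)=\{p,r\}$ and $M(t)=\{q,s\}$, or $M(e)=M(t)=\{p,q\}$.

\smallskip
\emph{Step 1. The first case is impossible.}
We use the following general fact: if $e\to s\to p$ and $\bb_{es}\bb_{sp}$ is free of $e,p$, then $d_{ep}=1$.

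Indeed, let $J$ be the ideal generated by $T_\ell e,T_\ell p,T_\ell q$. If $d_{ep}\ge2$, then $\beta_{ep}+\beta_{es}\beta_{sp}\in J^2$ by \eqref{D}. Hence $\pa_h(\beta_{es}\beta_{sp})\in J$ for $h=r,s,t$. The lowest part of one of these series is a nonzero polynomial in $r,s,t$. But lowest parts of elements of $J$ lie in the ideal $(e,p,q)$.

In the first case, \eqref{Pb} reads $\bb_{ep}\bb_{pt}=\bb_{er}\bb_{rt}$ and $\bb_{tq}\bb_{qe}=\bb_{ts}\bb_{se}$. So each of these eight forms is free of the middle face of its crossing. Apply the fact above to the paths $s\to e\to p$, $p\to t\to q$, $q\to e\to r$ and $r\to t\to s$. We get an equator $s\to p\to q\to r\to s$ of degree $4$, which must be minimal.

\smallskip
\emph{Step 2. Lowest parts in the second case.}
Now $\bb_{ep}\bb_{pt}=-\bb_{eq}\bb_{qt}$ and $\bb_{tp}\bb_{pe}=\bb_{tq}\bb_{qe}$. The quotients $\bb_{pt}/\bb_{qt}$ and $\bb_{tp}/\bb_{tq}$ are therefore free of $r,s,t$, so that
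\begin{equation}\label{paw}
\bb_{pt}=c_1p^mt^\sigma,\quad \bb_{qt}=c_2q^{m'}t^\sigma,\quad
\bb_{tp}=c_3t^\tau p^n,\quad \bb_{tq}=c_4t^\tau q^{n'}.
\end{equation}
We may assume that $m\ge m'$. Put $\delta=d_{qt}$. If $m'\ge1$, then $q\mid\bb_{ep}$ and $p\mid\bb_{eq}$. In this case \eqref{F1} gives $e\To q$ and $d_{ep}=d_{eq}$, hence $m=m'$. Lemma \ref{wt} for $(K_{eq};t)$ then gives $m=m'=1$ and $c_1/c_2<0$.

We claim that
\begin{equation}\label{ineq}
d_{qp}+\delta\le d_{qt}+d_{tp},\qquad d_{pq}+\delta\le d_{pt}+d_{tq}.
\end{equation}
If $\sigma=0$, then $m'\ge1$ and $\delta=1$, so this is \eqref{T}. If $\sigma>0$, differentiate \eqref{D} for $q\to p$ with respect to $t$. The left-hand side has order at least $d_{qp}+\delta-1$, and the right-hand side has order exactly $d_{qt}+d_{tp}-1$. The second inequality is proved in the same way.

By the definition of $\Pi$,
$$
d_{se}+d_{eq}+d_{qp}+d_{ps}\ge\Pi=d_{eq}+d_{qt}+d_{tp}+d_{pe}.
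$$
With \eqref{ineq}, this gives $d_{se}+d_{ps}\ge d_{pe}+\delta$. If equality holds, then the pair $q,s$ also attains $\Pi$, and $M(q)=M(s)=\{e,p\}$ by Step 1. Then $\bb_{ps}$ is free of $t$, by the analogue of \eqref{paw}. In either case, $\ord(\beta_{se}\pa_t\beta_{ps})\ge d_{pe}+\delta$.

Let $\xi=\xi_p\pa_p+\xi_q\pa_q$, where $\xi_p,\xi_q$ are the parts of degree $\delta$ of $b_{pt},b_{qt}$. By the last estimate, the $t$-derivative of \eqref{D} for $p\to e$ gives $\xi(\bb_{pe})=\bb_{pe}\,\pa_p\xi_p$. Exchanging $p,s$ with $q,r$, we get $\xi(\bb_{qe})=\bb_{qe}\,\pa_q\xi_q$. Since $\bb_{qe}/\bb_{pe}$ is proportional to $p^n/q^{n'}$, it follows that
$$
(n+m)\,\xi_p/p=(n'+m')\,\xi_q/q.
$$
For $m=m'=1$ this contradicts $c_1/c_2<0$. Hence $m'=n'=0$ and $\sigma,\tau\ge1$. Moreover, $n=0$ if $m=0$.

\smallskip
\emph{Step 3. The second case is impossible.}
Put $e=r=s=0$. Let $f=g_{pq}$, $g=g_{tq}$, and
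$$
\kappa(p)=\beta^0_{pq}(p,0),\quad \nu(p)=\beta^0_{qp}(0,p),\quad
\eta(t)=\beta^0_{tq}(t,0),\quad \zeta(t)=\beta^0_{qt}(0,t).
$$
Then $\ord\eta=\tau$ and $\ord\zeta=\sigma$. At $q=0$, equations \eqref{D} for $p\to t$ and $t\to p$ become
\begin{align}
(1-\eta\zeta)\,\frac{g'(t)}{f'(p)}\,\beta^0_{pt}(f(p),g(t))&=\beta^0_{pt}+\kappa\zeta,\label{i}\\
(1-\kappa\nu)\,\frac{f'(p)}{g'(t)}\,\beta^0_{tp}(g(t),f(p))&=\beta^0_{tp}+\eta\nu.\label{ii}
\end{align}
Comparing lowest parts gives $\ord\kappa>m$ and $\ord\nu>n$.

By \eqref{i}, the coefficient $\theta(t)$ of the lowest power of $p$ in $\beta^0_{pt}$ satisfies $(1-\eta\zeta)g'\theta(g)=\theta$. Hence $g(t)-t$ has order exactly $\mu=\sigma+\tau+1$. Define $G\psi=\psi(g)/g'$. The operator $G-1$ raises the order of a nonzero series by exactly $\mu-1$, unless this order is $\mu$.

Write $\beta^0_{tp}=\sum\psi_\iota(t)p^\iota$. For $\iota\le n$, equation \eqref{ii} shows that $(G-1)\psi_\iota$ is a linear combination of $\psi_0,\dots,\psi_{\iota-1}$. Thus $(G-1)^{n+1}\psi_n=0$. Since $\ord\psi_n=\tau$ and $1\le\tau<\mu$, this forces $\tau=1$ and $n\ge1$. By Step 2, $m\ge1$, and so $\chi_{pq}=\kappa'(0)=0$.

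Let $Q$ be the lowest part of $\beta^0_{qp}$, and differentiate \eqref{D} for $q\to p$ with respect to $t$. The right-hand side begins with $(\sigma+1)c_2c_3t^\sigma p^n$. The left-hand side is $c_2t^\sigma\pa_qQ$ plus terms of degree at least $\sigma+\deg Q$. If $\deg Q\le n$, then $\pa_qQ=0$, contrary to $\ord\nu>n$. Hence $\pa_qQ=(\sigma+1)c_3p^n$.

Finally, the coefficients of $tqp^n$ in \eqref{D} for $t\to p$ give
$$
(n+1)c_3\chi_{pq}=(\sigma+1)c_3c_4.
$$
This contradicts $\chi_{pq}=0$. \qed

\subsection*{Proof of Lemma \ref{B}}

Denote the equator by $x_1\to x_2\to x_3\to x_4\to x_1$, and call $x_n\to x_{n+1}$ its $n$-th arrow. In subscripts we write $n$ for $x_n$. Let $y$ be the third face of arrows 1 and 3, and $z$ the third face of arrows 2 and 4. Every statement can be rotated by $n\mapsto n+1$, $y\leftrightarrow z$. Equation \eqref{Pb} for the crossings from $x_2$ is
\begin{equation}\label{V}
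\bb_{23}\bb_{34}+[\bb_{2z}\bb_{z4}]=[\bb_{2y}\bb_{y4}]+[\bb_{21}\bb_{14}].
\end{equation}

\emph{Step 1. Three types of thin arrows.}
Let arrow 2 be thin. By \eqref{F2}, $\bb_{23}$ is free of $z$ and $\bb_{2z}$ is free of $x_3$. Hence
\begin{equation}\label{V3}
\pa_3(\bb_{23}\bb_{34})=[\bb_{2y}\,\pa_3\bb_{y4}].
\end{equation}
We say that arrow 2 has \emph{type} I if both sides vanish. Then $\bb_{23}$ is a multiple of a power of $x_2$, and $\bb_{34}$ is free of $x_3$. Keeping only the variable $x_2$ in \eqref{Pb} for the crossings from $x_1$, we also get
\begin{equation}\label{pre}
\bb_{12}(0,x_2,0)=0.
\end{equation}

Otherwise the crossing $x_2\to y\to x_4$ is minimal, and $\bb_{2y}$ is free of $x_1$. By \eqref{F1}, $y\To x_3$ and $y\To x_4$, with $\bar K_{y3}=\bar K_{y4}=\pa_3\bb_{y4}$. We say that arrow 2 has \emph{type} II if $\bb_{2y}$ depends on $x_2$, and \emph{type} III if it does not. For type II, $\bb_{23}$ depends on $x_2$ by \eqref{V3}.

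For type III we have $\pa_3(\bb_{34}\,\pa_2\bb_{23})=0$. This gives the first of the relations
\begin{equation}\label{III}
\bb_{23}=cx_2^d+c'x_3^d\quad(c'\ne0),\qquad y\mid\bb_{34}.
\end{equation}
The second one follows from \eqref{V} at $x_1=x_2=z=0$.

So an arrow of type III is followed by a thick arrow. An arrow of type I is followed by a thick arrow or by one of type III, because $\bb_{34}$ is free of $x_3$.

\smallskip
\emph{Step 2. Type {\rm II} does not occur.}
Suppose that it does. By Step 1, either all four arrows have type II, or we may assume that arrow 1 is thick and arrow 2 has type II. In both cases we shall prove that
\begin{equation}\label{bad}
d_{2y}=1,\qquad \chi_{3y}\chi_{y1}\neq0.
\end{equation}
This is impossible. Indeed, the coefficient of $x_3y$ in \eqref{P} for the crossings from $x_3$ gives $\chi_{3y}\chi_{y1}=\chi_{32}\,\pa_yb_{21}(0)$. But $\pa_yb_{21}(0)=\pa_1b_{2y}(0)=0$, since $\bb_{2y}$ is free of $x_1$.

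Let all four arrows have type II. Then $\bb_{34}$ is free of $y$, so by \eqref{V3} the same holds for $\bb_{2y}$ and $\bar K_{y4}$. Arrow 1 provides $z\To x_3$. Lemma \ref{wt} for $(K_{z3};y=0)$ gives $d_{2y}=1$ and $\chi_{3y}\ne0$. By minimality,
$$
d_{y1}\ge d_{34}+d_{41}-1\ge d_{41}.
$$
So Lemma \ref{wt}$(+)$ applies to $(K_{y4};x_1)$ with $\delta=d_{41}$. It shows that $b_{y1}$ contains the monomial $yx_1^{\delta-1}$. Hence $d_{34}=1$. By rotation, $d_{41}=1$, and \eqref{bad} follows.

Now let arrow 1 be thick and arrow 2 have type II. By Lemma \ref{thick}(b,c), $x_1\To y$, and $g_{23}$, $g_{y3}$ are the identity. Keeping only the variables $x_2,y$ in the consistency equation for $x_2$, we get
$$
F^0_{2y}=F^0_{23}\bigl(F^0_{2y},F^0_{3y}(0,y)\bigr).
$$
Since $b^0_{23}\ne0$, this forces $F^0_{3y}(0,y)=0$. Thus $x_3\mid b^0_{3y}$.

The thick crossing $x_1\To y\To x_3$ gives $x_1\To z\To x_3$ and shows that $\bar K_{y4}=\bar K_{y3}$ is free of $y$. Apply Lemma \ref{wt}$(-)$ to $(K_{z3};y)$. We find that $\delta=d_{2y}$, and that the coefficients of $x_2y^{\delta-1}$ in $b_{2y}$ and of $x_3y^{\delta-1}$ in $b_{3y}$ have a negative ratio.

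By Lemma \ref{wt}$(+)$ for $(K_{32};y)$ and $(K_{3z};y)$, neither $x_3\to x_2$ nor $x_3\to z$ can be the second arrow of a thick crossing. By Lemma \ref{thick}(a), there are then no thick crossings $x_4\To x_1\To x_2$ or $y\To x_1\To z$. So $K_{41}=K_{y1}=0$, which means that arrow 4 has type I.

Lemma \ref{wt}$(+)$ for $(K_{y4};x_1=0)$ now gives $\chi_{y1}/\chi_{41}>0$. Hence $K_{34}=0$, by Lemma \ref{wt}$(-)$. Then $\bb_{2y}$ is free of $y$ by \eqref{V3}, so $\delta=1$. This proves \eqref{bad}.

\smallskip
\emph{Step 3. Further properties of types {\rm I} and {\rm III}.}
Let arrow 2 have type I. By Steps 1 and 2, arrow 1 is thick. Lemma \ref{thick}(b) and Lemma \ref{wt} for $(K_{1y};x_3=0)$ give
\begin{equation}\label{I}
x_1\To y,\qquad d_{23}=d_{y3}=1,\qquad \chi_{23}/\chi_{y3}<0.
\end{equation}

Let arrow 2 have type III. We claim that
\begin{equation}\label{post}
\bb_{41}(x_4,x_1,0)\ \text{ is free of }x_4.
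\end{equation}
By \eqref{III} and \eqref{F1}, $\bar K_{3y}=\pa_y\bb_{34}$ and $d_{3y}\le d_{34}$. So $d_{y1}\ge d_{41}$ by minimality. If \eqref{post} fails, Lemma \ref{wt} applies to $(K_{3y};x_1)$ with $\delta=d_{41}$. It gives $\lambda_y\ne0$, and $(m+1)\lambda_4+n\lambda_y=0$ for the exponents $m,n$ of $x_4,y$ in each monomial of $\bb_{34}$. By \eqref{V3}, a monomial of $\bar K_{y4}$ has the exponents $m,\,n-d_{2y}$ for one of these pairs. Then \eqref{W} for $(K_{y4};x_1)$ reads $(m+1)\lambda_4+(n-d_{2y}-1)\lambda_y=0$, a contradiction.

\smallskip
\emph{Step 4. There cannot be exactly one thin arrow.}
Let arrow 2 be the only thin one. Lemma \ref{thick}(a) gives $x_4\To x_3\To x_2\To x_1$. By \eqref{W0}, $\chi_{23}=0$. So arrow 2 has type III, and $\bb_{23}$ in \eqref{III} has no term $x_2x_3^{d-1}$. Therefore $B_{23}$ and $\pa_2B_{23}$, taken at $x_2=0$, are divisible by $x_3^d$. By \eqref{flat}, so is $K_{2z}|_{x_2=0}$.

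On the other hand, Lemma \ref{thick}(a) shows that $\bar K_{32}$ is free of $x_3$, and hence so is $\bar K_{34}$. As $y\mid\bb_{34}$, the form $\bb_{34}$ is free of $x_3$. By \eqref{V3}, $\bar K_{y4}$ has degree $d-1$ in $x_3$. Lemma \ref{mid} gives $x_4\To z$. Applying Lemma \ref{thick}(a) to $y\To x_4\To z$, we find that $\bar K_{2z}$ is proportional to a monomial $x_3^{d-1}z^n$. This is a contradiction.

\smallskip
\emph{Step 5. If type {\rm III} occurs, there is a thick equator.}
Let arrow 2 have type III. Then arrow 3 is thick and $x_3\To y\To x_3$. By \eqref{post}, arrow 4 does not have type I. If it has type III, then also $x_1\To y\To x_1$. Lemma \ref{thick}(a) for $x_3\To y\To x_1$ now yields the thick equator $x_1\To y\To x_3\To z\To x_1$.

It remains to exclude a thick arrow 4. In that case arrow 1 is thin by Step 4, and it has type I because arrow 2 is thin. By \eqref{I}, $d_{12}=d_{z2}=1$. By \eqref{pre} and \eqref{post}, $z\mid\bb_{41}$, so that $\ord K_{4z}=d_{41}-1$. Now \eqref{F2} and Lemma \ref{thick}(a) for $y\To x_4\To z$ give
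$$
d_{y2}-1+d_{2z}\le\ord K_{y2}+\ord K_{2z}=\ord K_{y4}+\ord K_{4z}=d_{y4}+d_{41}-2.
$$
Since $d_{2y}+d_{y4}=d_{23}+d_{34}$, we obtain
$$
D(y)+D(z)\le d_{y2}+d_{2z}+d_{z2}+d_{2y}\le d_{23}+d_{34}+d_{41}=\Pi-1.
$$
This contradicts the definition of $\Pi$.

\smallskip
\emph{Step 6. The remaining case.}
If the equator is not thick and type III does not occur, we may assume that arrows 1, 3 are thick and arrows 2, 4 have type I. By \eqref{I}, for integers $m,n\ge0$,
\begin{equation}\label{two}
(m-1)\chi_{23}+(n+1)\chi_{y3}=0\quad\text{implies}\quad m\ge2.
\end{equation}
The form $\pa_y\bb_{21}$ is zero or equals $\bar K_{21}$. So \eqref{W} for $(K_{21};x_3=0)$ gives $x_2^2\mid\pa_y\bb_{21}$.

The form $\bb_{34}$ is free of $x_3$, and by \eqref{pre} for arrow 4 it is divisible by $y$. Differentiate \eqref{V} with respect to $y$ and reduce modulo $x_2^2$. This shows that $x_2\to y\to x_4$ is minimal and that $x_2^2\nmid\bb_{2y}$. In particular, $d_{2y}\le d_{34}$.

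Since $d_{3y}\le d_{34}$ and $d_{y1}=d_{41}=1$, the crossing $x_3\to y\to x_1$ is minimal and $d_{3y}=d_{34}$. Keep only the variables $x_3,y$ in \eqref{Pb} for the crossings from $x_3$. As $\bb_{21}(0,0,y)=0$, we get $\bb_{3y}(x_3,y,0)\,\chi_{y1}y=0$. Hence
$$
\ord(\beta^0_{23}\beta^0_{3y})\ge d_{34}+2\ge d_{2y}+2.
$$
Now take \eqref{D} for $x_2\to y$ at $x_4=z=0$. Its terms of degree $d_{2y}+1$ which are linear in $x_3$ give
$$
\bigl(\chi_{23}(x_2\pa_2-1)+\chi_{y3}(y\pa_y+1)\bigr)\bb_{2y}=0.
$$
By \eqref{two}, $x_2^2\mid\bb_{2y}$, a contradiction. \qed

\subsection*{Proof of Lemma \ref{C}}

We use the notation $x_1,\dots,x_4,y,z$ for the thick equator, which need not be minimal. By Lemma \ref{thick}(a), the reversed equator is thick too. So Lemma \ref{mid} applies to all eight arrows between the $x_n$. In particular, $x_n\To y$ and $x_n\To z$ for all $n$.

\smallskip
\emph{Case 1. Some thick arrow leaves $y$ or $z$.}
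Say $y\To x_1$. Lemma \ref{thick}(a), applied first to $y\To x_1\To z$ and then to $x_1\To y\To x_3$, gives $y\To x_3$ and $z\To x_3$. Thus $y\To x_1\To z\To x_3\To y$ is a second thick equator. Applying the preceding paragraph to it, we see that all 24 possible arrows are thick.

By Lemma \ref{mid} for $u\to v$, each $K_{uv}$ is a power of the third face $w$ times a unit. By the same lemma for $u\to w$, it does not vanish at $w=0$. So $K_{uv}(0)\neq0$. This number is the coefficient of $vw$ in $F_{uv}$, and Theorem A applies.

For \eqref{darb} we have $K_{uv}=(1-v^2)^{-1/2}(1-w^2)^{-3/2}$, which is free of $u$. A substitution $u\mapsto\varphi(u)$ multiplies $K_{uv}$ by $\varphi'(u)$. Hence the coordinate which corresponds to $u$ in \eqref{darb} is a constant multiple of
\begin{equation}\label{coord}
\int_0^u\frac{du}{\epsilon(u)},
\end{equation}
with $\epsilon$ from Lemma \ref{thick}(a). It converges if the system does.

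\smallskip
\emph{Case 2. No thick arrow leaves $y$ or $z$.}
Apply $\pa_4\pa_y$ to \eqref{P} for the crossings from $x_1$. We get $\pa_4(B_{14}\,\pa_yC_{43})=0$. Since $B_{14}(x_1,0,0)=0$, it follows that $B^0_{14}=0$. The same holds for all eight arrows. In particular, $\beta_{23}$ is $z^c$ times a unit, with $c\ge1$.

At $z=0$, equation \eqref{D} for $x_2\to x_3$ says that $\beta_{2y}\beta_{y3}$ is $F_{z4}(0,x_4,x_1)^c$ times a unit. As $K_{y4}=0$, the series $\beta_{y3}$ is free of $x_4$, so it vanishes at $y=x_3=0$. Hence $F_{z4}(0,x_4,x_1)=0$, and then $\beta_{y3}=0$. By symmetry, no arrow leaves $y$ or $z$. By Lemma \ref{thick}(c), the shifts do not change $y$ and $z$.

Consequently $C_{uv}=B_{uv}$ for the eight arrows between the $x_n$. Pass to the coordinate \eqref{coord} for each $x_n$. By Lemma \ref{thick}(a), each of the eight series $K_{uv}$, and hence $B_{uv}$, then depends on the third face only, and $F_{uv}$ is affine in $u$. Thus the system has the form \eqref{aff}, except that the $m$-th column of $X$ has its own matrix $L^m$, and the $i$-th row has its own matrix $R^i$. The linear part of \eqref{cons} is
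$$
L^m_{ij}(y)\,R^j_{nm}(z)=R^i_{nm}(z)\,L^n_{ij}(y),\qquad i,j,m,n\in\{1,2\},
$$
where all the entries are nonzero. The cases $i=j$ and $m=n$ show that $L^1,L^2$ have the same diagonal, and so do $R^1,R^2$. The other cases show that the quotients
$$
L^1_{12}/L^2_{12},\qquad L^2_{21}/L^1_{21},\qquad R^1_{21}/R^2_{21},\qquad R^2_{12}/R^1_{12}
$$
are equal to one constant. Rescaling $x_{24}$ makes this constant equal to $1$, and we arrive at \eqref{aff}. \qed

\section{Classification for arbitrary $N$}

We regard a set of faces $x_{ij}$ as a graph with the edges $ij$.

\begin{theorem}\label{th2}
Let $N\ge4$. Every block of a consistent system \eqref{sys} on $\mathbb Z^N$ is a complete graph or a complete bipartite graph, and all such graphs occur. If a block is the complete graph on a set $S$ with $|S|\ge4$, then the maps with indices in $S$ form a system equivalent to \eqref{darb}. In particular, every irreducible consistent system is equivalent to the Darboux system.
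\end{theorem}

\begin{proof}
A block $\Gamma$ is a connected graph. By Lemma \ref{short} and \eqref{T}, a shortest path between two adjacent faces lies in their triangle. So a connected induced subgraph of $\Gamma$ on four vertices is a block of the corresponding 4D subsystem. By Theorem \ref{th1}, it is a star, a 4-cycle or a complete graph.

If $\Gamma$ contains a triangle, take a maximal clique containing it. A further vertex joined to this clique would be joined to all its vertices. Hence $\Gamma$ is complete. If $\Gamma$ contains no triangle, take an edge $ij$. The neighbours of $i$ and the neighbours of $j$ form two disjoint independent sets. Since there is no induced path on four vertices, these sets are completely joined and contain all the vertices.

Let $\Gamma$ be complete on $S$, $|S|\ge4$. By Theorem \ref{th1}, each 4D subsystem in $S$ is equivalent to \eqref{darb}. Any two triangles containing a face $u$ lie in a common 4D subsystem. So the coordinate \eqref{coord} is the same for all subsystems, up to a factor. In these coordinates each subsystem has the form
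$$
T_kx_{ij}=\frac{x_{ij}+c_{ik}c_{jk}c_{ij}^{-1}x_{ik}x_{jk}}{\sqrt{1-c_{ik}^2x_{ik}^2}\sqrt{1-c_{jk}^2x_{jk}^2}}.
$$
The number $c_{ik}^2$ can be read off from any triangle containing $x_{ik}$, so it does not depend on the subsystem. We scale it to $1$. The coefficient of $x_{ik}x_{jk}$ is then a sign $\sigma_{ijk}$, and the product of the four signs of any 4D subsystem is $1$. Fix $o\in S$ and replace $x_{ij}$ by $\sigma_{oij}x_{ij}$ for $i,j\ne o$. This removes all the signs.

It remains to give examples. A consistent system stays consistent when it is extended to further indices by identity maps. So \eqref{darb} realizes all complete graphs. Next, split the indices in \eqref{darb} into two sets $S,S'$, replace $x_{im}$ by $\varepsilon x_{im}$ for $i\in S$, $m\in S'$, and let $\varepsilon\to0$. The limit is consistent, and the faces $x_{im}$ form one of its blocks.
\end{proof}

\section{Conclusions}

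Among consistent systems tangent to the identity, the symmetric discrete Darboux system is characterized by irreducibility alone. The nonvanishing of the quadratic coefficients assumed in \cite{PS} is a consequence of it.

We have not listed the reducible systems of the third case of Theorem \ref{th1}. A block contained in a triangle can carry an arbitrary map. A block contained in a star is a 3D consistent 2D system, with the other fields as coefficients. The classification of these 2D systems, and of the couplings between different blocks, is not addressed here.

\begin{thebibliography}{9}

\bibitem{ABS} V.E. Adler, A.I. Bobenko, Yu.B. Suris, \emph{Classification of integrable equations on quad-graphs. The consistency approach}, Commun. Math. Phys. \textbf{233} (2003), 513--543.

\bibitem{ABS2} V.E. Adler, A.I. Bobenko, Yu.B. Suris, \emph{Classification of integrable discrete equations of octahedron type}, arXiv:1011.3527.

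\bibitem{DDG} A.I. Bobenko, Yu.B. Suris, \emph{Discrete Differential Geometry: Integrable Structure}, Graduate Studies in Mathematics 98, AMS, 2008.

\bibitem{H} J. Hietarinta, \emph{Permutation-type solutions to the Yang--Baxter and other $n$-simplex equations}, J. Phys. A \textbf{30} (1997), 4757--4771.

\bibitem{IKKP} S. Igonin, V. Kolesov, S. Konstantinou-Rizos, M.M. Preobrazhenskaia, \emph{Tetrahedron maps, Yang--Baxter maps, and partial linearisations}, arXiv:2106.09130.

\bibitem{KKS} R.M. Kashaev, I.G. Korepanov, S.M. Sergeev, \emph{Functional tetrahedron equation}, Theor. Math. Phys. \textbf{117} (1998), 1402--1413.

\bibitem{KSch} B.G. Konopelchenko, W.K. Schief, \emph{Three-dimensional integrable lattices in Euclidean spaces: conjugacy and orthogonality}, Proc. R. Soc. Lond. A \textbf{454} (1998), 3075--3104.

\bibitem{PS} M. Petrera, Yu.B. Suris, \emph{On the classification of multidimensionally consistent 3D maps}, Lett. Math. Phys. \textbf{107} (2017); statements are numbered as in arXiv:1509.03129.

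\bibitem{TW} S.P. Tsarev, T. Wolf, \emph{Classification of 3-dimensional integrable scalar discrete equations}, arXiv:0706.2464.

\end{thebibliography}
\end{document}
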